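\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thr}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathbf n}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\height}{ht}

\begin{document}
\title{\bf\large A SHORT PROOF OF THE JOINT REDUCTION\\ FORMULA FOR MIXED MULTIPLICITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\parbox[c]{11.5cm}{\small ABSTRACT: Viet, Dinh and Thanh proved that, under a height condition, a mixed multiplicity of arbitrary ideals equals the multiplicity of any joint reduction of the corresponding type which is a system of parameters. We prove this by computing the Euler characteristic of the Koszul complex of the joint reduction along a chain of two subcomplexes. The proof uses no superficial or general elements, no induction on the dimension and no reduction to domains. It works for every residue field, and under the weaker dimension condition found later by Viet.}}

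{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics Subject Classification} (2020): Primary 13H15. Secondary 13A30, 13D40.}
\footnotetext{{\it Key words and phrases}: Mixed multiplicity, joint reduction, Koszul complex, Euler characteristic.}}

\section{Introduction}

Throughout, $(A,\m)$ is a noetherian local ring, $M$ is a finitely generated $A$-module, $J$ is an $\m$-primary ideal, and $I_1,\ldots,I_s$ are ideals with product $I$. Suppose that $M/(0_M:I^\infty)$ is non-zero, of dimension $q$. For all large $n_0,\ldots,n_s$ one has
$$\ell_A\Big(\frac{J^{n_0}I_1^{n_1}\cdots I_s^{n_s}M}{J^{n_0+1}I_1^{n_1}\cdots I_s^{n_s}M}\Big)=P(n_0,\ldots,n_s),$$
where $P$ is a polynomial of total degree $q-1$; see \cite[Proposition 3.1]{Vi} and \cite{MV}. (The residue field is irrelevant here, since passing to $A[X]_{\m A[X]}$ preserves lengths and dimensions.) For $k_0+\cdots+k_s=q-1$, the {\it mixed multiplicity}
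$$e_A(J^{[k_0+1]},I_1^{[k_1]},\ldots,I_s^{[k_s]},M)$$
is $k_0!\cdots k_s!$ times the coefficient of $n_0^{k_0}\cdots n_s^{k_s}$ in $P$.

When all the ideals are $\m$-primary, these numbers are multiplicities of parameter ideals. Risler and Teissier in 1973 \cite{Te} obtained such parameters from general elements, and Rees in 1984 \cite[Theorem 2.4]{Re} showed that every joint reduction (see Definition \ref{def}) will serve. Viet, Dinh and Thanh in 2011 \cite[Theorem 3.1]{VDT} carried Rees's theorem over to arbitrary ideals. The purpose of this note is to give a short proof of their result.

\begin{thr}[see Theorem \ref{main}]
Let $\dim M=d>0$, and let $k_0,\ldots,k_s$ be non-negative integers with sum $d-1$ such that
\begin{equation}\label{ht}
k_1+\cdots+k_s<\height\Big(\frac{I+\Ann_AM}{\Ann_AM}\Big).
\end{equation}
If a system of parameters $\x=x_1,\ldots,x_d$ for $M$ is a joint reduction of $(I_1,\ldots,I_s,J)$ with respect to $M$ of type $(k_1,\ldots,k_s,k_0+1)$, then
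$$e_A(J^{[k_0+1]},I_1^{[k_1]},\ldots,I_s^{[k_s]},M)=e_A(\x,M).$$
\end{thr}

We know of three earlier proofs. The one in \cite{VDT} is an induction on $d$. It passes to domains by an additivity formula for mixed multiplicities, exchanges $x_1$ for a general weak-(FC)-element, applies the theory of (FC)-sequences, and then shows that the exchange did not alter $e_A(\x,-)$. Thanh and Viet in 2019 \cite{TV2} followed the same plan with a dimension condition in place of (\ref{ht}). Viet in 2021 \cite[Corollary 1.5(ii)]{Vi2} weakened the hypothesis further, to condition (\ref{dim}) below. He starts from the description of mixed multiplicities as Euler characteristics in \cite{TV1}. Using the Artin--Rees lemma and prime filtrations of graded modules, he proves a recursion formula relating $M$, $M/x_1M$ and $0_M:x_1$, from which he deduces the theorem.

The proof given here never changes or removes an element of $\x$. Inside the ordinary Koszul complex $K=K(\x;M)$ we write down two subcomplexes
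$$K(\n)\subseteq K(\n')\subseteq K.$$
The complex $K(\n)$ is exact because $\x$ is a joint reduction. The Euler characteristic of $K(\n')/K(\n)$ is the mixed multiplicity, by a count of lengths. The Euler characteristic of $K/K(\n')$ is zero for reasons of dimension. Since $K$ has Euler characteristic $e_A(\x,M)$, the theorem follows. Nothing about mixed multiplicities is used beyond their definition, and the only multiplicity theorem needed is Serre's formula (\ref{serre}).

The first two of these three steps are known in substance, and we include their proofs. Factoring out an exact subcomplex of a Koszul complex is the classical method of Serre \cite{Se} (see also Auslander and Buchsbaum \cite{AB}). Koszul complexes of multigraded modules were applied to joint reductions by Rees \cite{Re} and by Kirby and Rees \cite{KR}, and recently by Katz, Kodiyalam and Verma \cite{KKV} for mixed Buchsbaum--Rim multiplicities. That the Euler characteristic of $K(\n')$ is the mixed multiplicity is due to Thanh and Viet \cite[Theorem 1.2(i)]{TV1}. Our contribution is the third step, Proposition \ref{zero}. It compares $K(\n')$ with $K$ directly, and so replaces both the exchange argument and the recursion formula.

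Section 2 constructs the subcomplexes and carries out the three steps. Section 3 combines them, comments on the hypotheses, and derives Rees's theorem.

\section{Joint Reductions and Koszul Complexes}

Put $I_0=J$, and let $\e_0,\ldots,\e_s$ be the standard basis of $\mathbb Z^{s+1}$. For $\n=(n_0,\ldots,n_s)\in\mathbb Z^{s+1}$ set
$$M_\n=I_0^{n_0}I_1^{n_1}\cdots I_s^{n_s}M,\qquad \n'=(0,n_1,\ldots,n_s),$$
where $I_i^a=A$ for $a\le0$. We call $\n$ {\it large} if all its coordinates are large. The case $s=0$, with $I=A$, is allowed.

Fix non-negative integers $k_0,\ldots,k_s$ and put
$$t=k_1+\cdots+k_s,\qquad r=k_0+1,\qquad d=t+r.$$
In this section $d$ need not be $\dim M$. Let $\x=x_1,\ldots,x_d$ be a sequence formed by choosing $k_1$ elements from $I_1$, \ldots, $k_s$ elements from $I_s$, and finally $r$ elements from $J$. Split it as
$$\z=x_1,\ldots,x_t,\qquad \y=x_{t+1},\ldots,x_d.$$
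Put $\delta_j=\e_i$ if $x_j$ was chosen from $I_i$, and $\delta_S=\sum_{j\in S}\delta_j$ for $S\subseteq\{1,\ldots,d\}$. For all $\n$ and $j$ we have
\begin{equation}\label{incl}
x_jM_{\n-\delta_j}\subseteq M_\n\subseteq M_{\n-\delta_j}.
\end{equation}

\begin{definition}[{\cite{Re,VDT,TV2}}]\label{def}
The sequence $\x$ is a {\it joint reduction} of $(I_1,\ldots,I_s,J)$ with respect to $M$ of type $(k_1,\ldots,k_s,k_0+1)$ if
$$M_\n=\sum_{j=1}^d x_jM_{\n-\delta_j}\quad\text{for all large }\n.$$
As usual, each $x_j$ counts only for the ideal from which it was chosen.
\end{definition}

If $C$ is a bounded complex whose homology has finite length, its {\it Euler characteristic} is $\chi(C)=\sum_u(-1)^u\ell_A(H_u(C))$. It is additive on short exact sequences of complexes, and it equals $\sum_u(-1)^u\ell_A(C_u)$ when the terms $C_u$ have finite length. Serre's formula \cite[Theorem 4.7.6]{BH} states that if $N$ is a finitely generated $A$-module and $\mathbf a=a_1,\ldots,a_c$ are elements of $\m$ with $\ell_A(N/\mathbf aN)<\infty$, then the Koszul complex $K(\mathbf a;N)$ has homology of finite length and
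\begin{equation}\label{serre}
\chi(K(\mathbf a;N))=\begin{cases}e_A(\mathbf a,N)&\text{if }\dim N=c,\\ 0&\text{if }\dim N<c.\end{cases}
\end{equation}
Here and below the zero module has dimension $-\infty$.

Write $K=K(\x;M)=\bigoplus_S Mw_S$, where $S$ runs over the subsets of $\{1,\ldots,d\}$, the exterior monomial $w_S$ has degree $|S|$, and $\partial(mw_S)=\sum_{j\in S}\pm x_jm\,w_{S\setminus\{j\}}$. By the first inclusion in (\ref{incl}),
$$K(\n)=\bigoplus_S M_{\n-\delta_S}\,w_S$$
is a subcomplex of $K$ for every $\n$. Clearly $K(\n)\subseteq K(\n')\subseteq K$.

\begin{lemma}\label{exact}
If $\x$ is a joint reduction, then $K(\n)$ is exact for all large $\n$.
\end{lemma}

\begin{proof}
Consider the Rees algebra $\mathcal R=A[I_0T_0,\ldots,I_sT_s]$, the finitely generated $\mathcal R$-module $\mathcal M=\bigoplus_{\n\ge0}M_\n T^\n$, and the sequence $X=x_1T^{\delta_1},\ldots,x_dT^{\delta_d}$ in $\mathcal R$. For large $\n$, the complex $K(\n)$ is the part of degree $\n$ of $K(X;\mathcal M)$. So we must show that the total homology $H$ of $K(X;\mathcal M)$ vanishes in large degrees.

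Let $\mathfrak a$ be the ideal generated by $\mathcal R_{(1,\ldots,1)}$. Its power $\mathfrak a^b$ is the sum of the $\mathcal R_\n$ with $\n\ge(b,\ldots,b)$. Definition \ref{def} says that $\mathcal M/X\mathcal M$ vanishes in large degrees, so a power of $\mathfrak a$ kills it. The $\mathcal R$-module $H$ is finitely generated and is killed by $(X)+\Ann_{\mathcal R}\mathcal M$. Hence $\Supp H\subseteq\Supp\mathcal M/X\mathcal M\subseteq V(\mathfrak a)$, and $\mathfrak a^bH=0$ for some $b$. If $H$ is generated in degrees at most $(a,\ldots,a)$, then $H_\n=0$ for $\n\ge(a+b,\ldots,a+b)$.
\end{proof}

For a function $f$ on $\mathbb Z^{s+1}$ put $\Delta_if(\n)=f(\n)-f(\n-\e_i)$. Since $M_\n=J^{n_0}M_{\n'}$ and $J$ is $\m$-primary, the length $F(\n)=\ell_A(M_{\n'}/M_\n)$ is finite.

\begin{lemma}\label{count}
For every $\n$, \ $\chi\big(K(\n')/K(\n)\big)=\Delta_0^{k_0+1}\Delta_1^{k_1}\cdots\Delta_s^{k_s}F(\n)$.
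\end{lemma}

\begin{proof}
As $J^a=A$ for $a\le0$, we have $M_{\n'-\delta_S}=M_{(\n-\delta_S)'}$. Thus the summand of $K(\n')/K(\n)$ indexed by $S$ has length $F(\n-\delta_S)$, and the left side is $\sum_S(-1)^{|S|}F(\n-\delta_S)$. Expanding the $d$ difference operators on the right gives the same sum.
\end{proof}

The terms of the remaining quotient $K/K(\n')$ need not have finite length. However, this quotient is the Koszul complex of $\y$ with coefficients in a complex whose homology has small support.

\begin{proposition}\label{zero}
Suppose that $\ell_A(M/\x M)<\infty$ and $\dim M/((\z)+I)M<r$. Then for every $\n\ge0$ the homology of $K/K(\n')$ has finite length, and $\chi\big(K/K(\n')\big)=0$.
\end{proposition}

\begin{proof}
Since $\delta_j=\e_0$ for $j>t$, the module $M_{\n'-\delta_S}$ depends only on $S\cap\{1,\ldots,t\}$. Therefore the identification $K=K(\z;M)\otimes_AK(\y;A)$ induces
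$$K/K(\n')=C\otimes_AK(\y;A),\quad\text{where}\quad C=\bigoplus_{S\subseteq\{1,\ldots,t\}}\big(M/M_{\n'-\delta_S}\big)w_S$$
is a quotient complex of $K(\z;M)$.

For $j\le t$, multiplication by $x_j$ on $K(\z;M)$ equals $\partial\sigma_j+\sigma_j\partial$, where $\sigma_j$ is left exterior multiplication by $w_{\{j\}}$. By the second inclusion in (\ref{incl}), $\sigma_j$ preserves $\bigoplus_S M_{\n'-\delta_S}w_S$, so it acts on $C$. Hence $(\z)$ kills each $H_v(C)$. Moreover, $C$ itself is killed by $\Ann_AM$ and by a power of $I$. It follows that
$$\Supp H_v(C)\subseteq\Supp M/((\z)+I)M.$$
By our two hypotheses, $H_v(C)/\y H_v(C)$ has finite length and $\dim H_v(C)<r$. So $\chi(K(\y;H_v(C)))=0$ for all $v$, by (\ref{serre}).

The bounded double complex $C\otimes_AK(\y;A)$ has a spectral sequence
$$E^2_{uv}=H_u(\y;H_v(C))\ \Longrightarrow\ H_{u+v}\big(K/K(\n')\big).$$
The modules $E^2_{uv}$ have finite length, and passing from one page to the next preserves the alternating sum of lengths. Thus the homology of $K/K(\n')$ has finite length, and
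\[
\chi\big(K/K(\n')\big)=\sum_v(-1)^v\chi\big(K(\y;H_v(C))\big)=0.\qedhere
\]
\end{proof}

\section{Mixed Multiplicities and Joint Reductions}

We keep the notation of Section 2. The following statement contains the main theorem.

\begin{theorem}\label{main}
Let $\dim M=d>0$, and let $k_0,\ldots,k_s$ be non-negative integers with sum $d-1$. Let $\x=\z,\y$ be a system of parameters for $M$ which is a joint reduction of $(I_1,\ldots,I_s,J)$ with respect to $M$ of type $(k_1,\ldots,k_s,k_0+1)$. Assume the height condition {\rm(\ref{ht})} or, more generally, that
\begin{equation}\label{dim}
\dim M/((\z)+I)M<k_0+1.
\end{equation}
Then
$$e_A(J^{[k_0+1]},I_1^{[k_1]},\ldots,I_s^{[k_s]},M)=e_A(\x,M).$$
\end{theorem}

\begin{proof}
Condition (\ref{ht}) gives $\dim M/IM<d-t=k_0+1$, so it implies (\ref{dim}). In turn, (\ref{dim}) gives $\dim M/IM<k_0+1+t=d$, because $\z$ consists of $t$ elements of $\m$. Hence $I$ lies in no prime $\p\in\Supp M$ with $\dim A/\p=d$. So $q=d$, and $P$ has degree $d-1$.

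Take $\n$ large. By (\ref{serre}), the additivity of $\chi$, Lemmas \ref{exact} and \ref{count}, and Proposition \ref{zero},
$$\begin{aligned}
e_A(\x,M)=\chi(K)&=\chi\big(K(\n)\big)+\chi\big(K(\n')/K(\n)\big)+\chi\big(K/K(\n')\big)\\
&=\Delta_0^{k_0+1}\Delta_1^{k_1}\cdots\Delta_s^{k_s}F(\n).
\end{aligned}$$
Now $\Delta_0F(\n)=\ell_A(M_{\n-\e_0}/M_\n)=P(\n-\e_0)$ for all large $\n$. Therefore
$$e_A(\x,M)=\Delta_0^{k_0}\Delta_1^{k_1}\cdots\Delta_s^{k_s}P(\n-\e_0).$$
Since $\deg P=k_0+\cdots+k_s$, the right side is $k_0!\cdots k_s!$ times the coefficient of $n_0^{k_0}\cdots n_s^{k_s}$ in $P$, which is the mixed multiplicity.
\end{proof}

\begin{remark}
Even Serre's formula (\ref{serre}) is covered by the arguments above, since it is the case $s=0$ of Lemmas \ref{exact} and \ref{count}, whose proofs do not use it. Indeed, let $N\ne0$ and $c\ge1$. Work over $A/\Ann_AN$, and take $M=N$, $J=(\mathbf a)$ and $\x=\mathbf a$. Then $\x$ is trivially a joint reduction and $K(\n')=K$. So $\chi(K(\mathbf a;N))$ is the $c$-th difference of the Hilbert--Samuel function $\ell_A(N/J^nN)$ for large $n$, as (\ref{serre}) asserts.
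\end{remark}

\begin{remark}
Without (\ref{dim}) the theorem can fail, as observed in \cite[Remark 3.5]{VDT} and \cite[Remark 3.4]{TV2}. As long as $q=d$, the proof shows that the discrepancy is $\chi(K/K(\n'))$. For example, let $k$ be a field and take $M=A=k[[U,V]]$, $I=I_1=(U)$, $J=\m$, $\z=U$ and $\y=V$. Then $P=n_0+1$, so $e_A(J^{[1]},I_1^{[1]},A)=0$, while $e_A(\x,A)=1$. Here $C$ is the complex $A/(U^{n_1-1})\xrightarrow{\,U\,}A/(U^{n_1})$. Its only homology is $A/(U)$, and $\chi(K(V;A/(U)))=1$.
\end{remark}

\begin{remark}
Under (\ref{dim}), the assumption that $\x$ is a system of parameters has to be kept. Take $M=A=k[[U,V,W]]/(UW,VW)$, $I=I_1=(U,V)$ and $J=\m$. Since $J^{n_0}I^{n_1}=I^{n_0+n_1}$ for $n_1\ge1$, the sequence $U,V$ is a joint reduction of type $(0,2)$, and $\dim A/I=1<2=\dim A$. But $U,V$ is not a system of parameters. In particular, the assertion in the arXiv version of \cite[Lemma 3.2]{TV2} that this assumption follows from $\dim M/IM<d-t$ needs a further hypothesis.
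\end{remark}

We end with the $\m$-primary case. There $e_A(I_1^{[k_1]},\ldots,I_s^{[k_s]},M)$, for $k_1+\cdots+k_s=\dim M$, denotes $k_1!\cdots k_s!$ times the coefficient of $n_1^{k_1}\cdots n_s^{k_s}$ in the polynomial of degree $\dim M$ which gives $\ell_A(M/I_1^{n_1}\cdots I_s^{n_s}M)$ for large $n_1,\ldots,n_s$.

\begin{corollary}[{Rees \cite[Theorem 2.4]{Re}}]
Let $\dim M=d>0$ and let $I_1,\ldots,I_s$ be $\m$-primary. If $\x$ is a joint reduction of $(I_1,\ldots,I_s)$ with respect to $M$ of type $(k_1,\ldots,k_s)$, where $k_1+\cdots+k_s=d$, then $e_A(I_1^{[k_1]},\ldots,I_s^{[k_s]},M)=e_A(\x,M)$.
\end{corollary}

\begin{proof}
The submodule $\x M$ contains $I_1^{n_1}\cdots I_s^{n_s}M$ for large exponents, so $\x$ is a system of parameters for $M$. Renumber the ideals so that $k_s>0$, and let $I_s$ play the role of $J$. Taking one difference in $n_s$ shows that the two definitions of the mixed multiplicity agree. The module in (\ref{dim}) has finite length, so Theorem \ref{main} applies.
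\end{proof}

\end{document}
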